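# A telescoping proof for dynamic sampling from graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Vishnoi and Yin gave a local resampling algorithm that turns an exact sample of a graphical model into an exact sample of an updated model. We give a half-page proof of its correctness for arbitrary hard and soft constraints. Fix the values that the algorithm discards and the tests that fail. The probability of the run is then a product over the factors of the model, and the contribution of each factor telescopes to a constant times its weight in the output. The proof uses no invariant and no conditional Gibbs distribution. We also give short proofs of their running-time theorems, with the same thresholds.

## 1. Previous work and what is new

The algorithm and the results reproved here are due to Feng, Vishnoi and Yin [FVY]. Numbering and comparisons refer to the arXiv version. Their main theorem (Theorem 4.1) says that, upon termination, the sampler returns an exact sample of the updated model. Their Theorem 4.3 bounds its running time.

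The simplest correctness proof I know is their own, which has three stages:

1. They define a *conditional Gibbs* invariant for a Markov chain on pairs (configuration, set). This requires extending conditional distributions to infeasible boundary conditions.
2. They reduce preservation of the invariant to a "refined equilibrium condition", indexed by two sets and two boundary conditions (Lemma 6.1).
3. They verify this condition by computing a conditional distribution and a transition probability, sorting the constraints by their position relative to both sets. Zero weights need a separate argument (Lemma 6.2, Claims 6.3 and 6.4).

Invariants of this kind go back to the randomness recycler of Fill and Huber [FH]. One also underlies the Bayes filter of Feng, Guo and Yin [FGY]. The later samplers of [FGY, FHSY, LWY] are different algorithms, and their analyses do not prove this theorem.

**What is new** is a direct proof, in Section 3, that replaces all three stages by one telescoping product. It treats the same algorithm in the same generality, including locally adaptive updates, and it relies on no outside result.

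The idea of fixing the record of a run and varying only its output comes from resampling-table arguments [W, MT, GJL]; see especially Jerrum's exposition [J]. Those arguments use a product input and deterministic tests. Here the input is correlated, and a value that survives to the output can affect the probabilities of many tests. The new observation is that these effects cancel *separately for each constraint*, starting from the last round in which all its variables are redrawn together.

Section 4 proves the general running-time theorem. Section 5 recovers the remaining theorems of [FVY] and is not needed for Sections 3 and 4. I claim no improvement in the thresholds.

## 2. The sampler and the theorems

A graphical model has a finite set $V$ of variables with values in $[q]$, and a set $E$ of constraints. Each constraint is a subset of $V$ of size at least two. Each variable $v$ has a probability distribution $\phi_v$ on $[q]$, and each constraint $e$ has a function $\phi_e:[q]^e\to[0,1]$.

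Identify $v$ with $\{v\}$, and call variables and constraints alike **factors**. For a factor $a$ and $x\in[q]^V$, write $\phi_a(x)$ for $\phi_a(x|_a)$. The Gibbs distribution is
$$
\mu(x)=\frac{w(x)}{Z},\qquad w(x)=\prod_a\phi_a(x),\qquad Z=\sum_x w(x)>0 .
$$

Throughout, $\phi$, $w$ and $\mu$ describe the model **after** the update. The functions before the update are $\psi_a$, and $\psi_a=\phi_a$ outside the set $D$ of updated factors. An added constraint has $\psi_e\equiv1$, and a deleted one has $\phi_e\equiv1$.

For $R\subseteq V$, put
$$
m_a(x,R)=\min\{\phi_a(z): z|_{a\cap R}=x|_{a\cap R}\},\qquad
\kappa_a(x,R)=\frac{m_a(x,R)}{\phi_a(x)},
$$
with $0/0=1$. Since $0\le m_a(x,R)\le\phi_a(x)$, the following hold even when $\phi_a(x)=0$:
$$
\phi_a(x)\,\kappa_a(x,R)=m_a(x,R),\qquad\qquad \kappa_a(x,R)=1\ \text{ if }a\subseteq R. \tag{1}
$$

**The sampler** ([FVY, Algorithms 1 and 2]). Start with the input $X_0$ and with $R_1=\bigcup_{a\in D}a$. For $t=1,2,\dots$, while $R_t\ne\emptyset$, perform round $t$:

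1. Obtain $X_t$ from $X_{t-1}$ by redrawing each $v\in R_t$ independently from $\phi_v$.
2. Test each constraint $e$ that meets $R_t$, independently. It passes with probability $\kappa_e(X_{t-1},R_t)\,\phi_e(X_t)$.
3. Let $F_t$ be the set of constraints that fail, and put $R_{t+1}=\bigcup_{e\in F_t}e$.

If the sampler halts after $T$ rounds, it outputs $X_T$. The **log** of such a run lists the discarded values and the failures:
$$
L=\big(X_{t-1}|_{R_t},\ F_t\big)_{t=1}^{T}.
$$

**The input.** We assume only that, for some function $g\ge0$,
$$
\Pr[X_0=x]=g(x|_{R_1})\prod_a\psi_a(x),\qquad\text{where }\psi_a=\phi_a\text{ whenever }a\not\subseteq R_1. \tag{2}
$$
An exact sample of the old model satisfies (2) with constant $g$. General $g$ covers the locally adaptive adversary of [FVY, Remark 4.2]. That adversary is defined by requiring that, given the update and $X_0|_{R_1}$, the other values follow the old conditional distribution. This gives (2) once we condition on the update.

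**Theorem 1 (correctness).** *Assume (2). For every log $\ell$ and every $y\in[q]^V$,*
$$
\Pr[L=\ell,\ X_T=y]=\Pr[L=\ell]\;\mu(y).
$$
*Thus, upon termination, the output has distribution exactly $\mu$. It is also independent of the log, and hence of the running time.*

**Theorem 2 (running time).** *Suppose that in the updated model each constraint meets at most $d$ others and each factor has at most $k$ variables. Suppose also that, for some $0<\delta<1$, all constraints $e$ and configurations $x$ satisfy*
$$
\phi_e(x)\ \ge\ B:=\Big(1-\frac{1-\delta}{d+1}\Big)^{1/2}.
$$
*Then, for $D\ne\emptyset$, we have $\mathbb E\,T\le 1+(1+\ln|D|)/\delta$. The expected total number of redraws and tests is at most $(k+d+1)|D|/\delta$.*

These contain Theorems 4.1 and 4.3 of [FVY], respectively.

## 3. Proof of Theorem 1

Fix $\ell$. This fixes $T$ and all the sets $R_t$ and $F_t$. Each $y$ then determines the whole run: put $x_T=y$, and obtain $x_{t-1}$ from $x_t$ by writing the logged values back on $R_t$. Multiplying the probabilities of the input, the redraws and the test outcomes gives
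$$
\Pr[L=\ell,\ X_T=y]=g(x_0|_{R_1})\prod_a\ \prod_{t=0}^{T}p_t(a), \tag{3}
$$
where $p_0(a)=\psi_a(x_0)$ and, for $t\ge1$,
$$
p_t(a)=
\begin{cases}
1 & \text{if } a \text{ misses } R_t,\\
\kappa_a(x_{t-1},R_t)\,\phi_a(x_t) & \text{if } a \text{ meets } R_t \text{ and } a\notin F_t,\\
1-\kappa_a(x_{t-1},R_t)\,\phi_a(x_t) & \text{if } a\in F_t.
\end{cases}
$$
For a variable $v\in R_t$, the middle line equals $\phi_v(x_t)$, the probability of its redraw.

Call a quantity *constant* if it does not depend on $y$. The value $x_t(v)$ is constant whenever $v$ is redrawn after round $t$, because it is then in the log. In particular, $g(x_0|_{R_1})$ is constant.

Fix a factor $a$. **Let $s$ be the last round with $a\subseteq R_s$**, or $s=0$ if there is none. Then $a$ fails in no round $t\ge s$, since a failure would force a round $t+1$ with $a\subseteq R_{t+1}$.

* **For $t<s$, the term $p_t(a)$ is constant.** It involves only values held by the variables of $a$ before round $s$, and all these variables are redrawn in round $s$.

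* **For $t=s$, we have $p_s(a)=\phi_a(x_s)$.** If $s\ge1$, this is because $\kappa_a=1$ by (1). If $s=0$, it is because $a\not\subseteq R_1$, so $\psi_a=\phi_a$.

* **For $t>s$, we have $\phi_a(x_{t-1})\,p_t(a)=c_t\,\phi_a(x_t)$ with $c_t$ constant.** If $a$ misses $R_t$, take $c_t=1$. Otherwise (1) gives the identity with $c_t=m_a(x_{t-1},R_t)$, which depends only on the logged values $x_{t-1}|_{R_t}$.

The product therefore telescopes:
$$
p_s(a)\,p_{s+1}(a)\cdots p_T(a)=c_{s+1}\cdots c_T\;\phi_a(y).
$$
So each factor $a$ contributes a constant times $\phi_a(y)$ to (3), and (3) is a constant times $\mu(y)$. Summing over $y$ shows that this constant is $\Pr[L=\ell]$. ∎

We never divided by the weight of a factor, so hard constraints and runs of probability zero need no separate treatment.

**Remark.** The qualifier "upon termination", also present in [FVY], is necessary. Take the path $1,2,3$ with $q=2$. Let both edges require equality, and let every $\phi_v$ be the point mass at the value $1$. From $R_1=\{1,2\}$, the set $R_t$ alternates forever between $\{1,2\}$ and $\{2,3\}$.

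## 4. Proof of Theorem 2

We use the first-moment estimate of [FVY], but count failures directly in place of their minimum-cover potential.

Put $F_0=D$, so that $R_t$ is the union of the factors in $F_{t-1}$ for all $t\ge1$. Put $F_t=\emptyset$ after halting. Every factor meets at most $d+1$ constraints. (For a variable, this holds because the constraints containing it meet one another.) So round $t$ makes at most $k|F_{t-1}|$ redraws and at most $(d+1)|F_{t-1}|$ tests.

Since $\kappa_e\ge B$ and $\phi_e\ge B$, each test fails with probability at most $1-B^2=(1-\delta)/(d+1)$, whatever the past. Hence $\mathbb E|F_t|\le(1-\delta)\,\mathbb E|F_{t-1}|$, and
$$
\Pr[T>t]\ \le\ \mathbb E|F_t|\ \le\ (1-\delta)^t|D|. \tag{4}
$$
The expected cost is at most $(k+d+1)\sum_{t\ge0}\mathbb E|F_t|\le(k+d+1)|D|/\delta$.

In $\mathbb E\,T=\sum_{t\ge0}\Pr[T>t]$, bound the first $\lceil\delta^{-1}\ln|D|\rceil$ terms by $1$. By (4), the remaining terms sum to at most $1/\delta$. ∎

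## 5. The remaining results of Feng, Vishnoi and Yin

### 5.1 The equilibrium property as a by-product

For $S\subseteq V$, put $w_S(x)=\prod_{a\not\subseteq S}\phi_a(x)$. A random pair $(X,R)$ is **conditionally Gibbs** if there are functions $g_S\ge0$ such that
$$
\Pr[R=S,\ X=x]=g_S(x|_S)\,w_S(x)\qquad\text{for all }S,x .
$$
This is the definition in [FVY], written without normalisation. By (2), the initial pair $(X_0,R_1)$ has this property.

**Proposition 3.** *A round of the sampler preserves the conditional Gibbs property.*

*Proof.* Let $(X_0,R_1)$ be any conditionally Gibbs pair. Given $R_1$, condition (2) holds with $\psi_a\equiv1$ for $a\subseteq R_1$.

Apply Section 3 to a single round, taking $T=1$ whether or not $F_1$ is empty. Append $X_1|_{R_2}$ to the log, and let $y$ range over the configurations that agree with these values.

If $a\subseteq R_2$, then $x_0|_a$ and $x_1|_a$ are both determined by the log, so $a$ contributes a constant to (3). If $a\not\subseteq R_2$, then $a$ does not fail in the last round, which is the only consequence of halting used in Section 3. So $a$ contributes a constant times $\phi_a(y)$, as before.

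Thus (3) is a constant times $w_{R_2}(y)$. Sum over $R_1$ and over all logs with the given $R_2$ and $y|_{R_2}$. ∎

Now insert before each round any step that changes $R$ while preserving the conditional Gibbs property, and freeze the process once $R=\emptyset$. The pair after $n$ rounds is conditionally Gibbs. Taking $S=\emptyset$ shows that the probability of halting within $n$ rounds with output $y$ is proportional to $w(y)$. Letting $n\to\infty$ proves that this generalised sampler is exact, which is [FVY, Theorem 6.5].

We will also use an immediate consequence of the definition:

$(*)$ *Let $(X,R)$ be conditionally Gibbs. Given $R$, with $v\notin R$, and given all values other than $X(v)$, the distribution of $X(v)$ is proportional to $\prod_{a\ni v}\phi_a$.*

### 5.2 Spin systems

Let the updated constraints be the edges of a graph of maximum degree $\Delta\ge1$. Deleted edges always pass and can be ignored.

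In the zero-field **Potts model** with $q\ge2$, each $\phi_v$ is uniform. Each $\phi_e$ takes one of the values $1$ and $B_e=\exp(-2|\beta_e|)$ when its endpoints agree, and the other value when they disagree. The case $q=2$ is the **Ising model**.

In the **hardcore model**, $\phi_v$ makes $v$ occupied with probability $\lambda_v/(1+\lambda_v)$. The function $\phi_e$ is $0$ if both endpoints are occupied and $1$ otherwise.

**Theorem 4** ([FVY, Theorems 4.5 and 4.6]). *For fixed $\Delta$, there is an exact dynamic sampler using $O(1+\log|D|)$ rounds and $O(|D|)$ work in expectation in each of these cases:*

*(a) Ising and Potts models with all $B_e\ge1-\frac1{\alpha\Delta+1}$, where $\alpha\approx2.221$ is the positive root of $\alpha=1+\frac2{1+\exp(-1/\alpha)}$;*

*(b) hardcore models with all $\lambda_v\le\frac1{\sqrt2\Delta-1}$.*

*Proof.* For both samplers below, round $t$ costs $O_\Delta(|F_{t-1}|)$, and $|F_1|=O_\Delta(|D|)$. As in Section 4, it suffices to prove
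$$
\mathbb E|F_t|\le\Big(1-\frac1{2\Delta}\Big)\mathbb E|F_{t-1}|\qquad(t\ge2). \tag{5}
$$
Write $(X,R)$ for the pair at the start of round $t$.

**(a)** Use the sampler of Section 2. Each failed edge causes at most $2\Delta-1$ tests in the next round. So it suffices to show that, given $R$, each test fails with probability at most $1/(2\Delta)$. Put
$$
\varepsilon=\frac1{\alpha\Delta+1},\qquad r=\exp(1/\alpha),\qquad \theta=\frac{r-1}{2(r+1)} .
$$
Then $\alpha=2+2\theta$, $\ 1<r<2$ and $(1-\varepsilon)^{-\Delta}\le r$. An edge inside $R$ fails with probability at most $\varepsilon<1/(2\Delta)$.

Let $e=uv$ with $u\in R$ and $v\notin R$. Condition on $R$ and on all values of $X$ except $X(v)$. Put $f(c)=\phi_e(X(u),c)$. Let $h$ be the distribution on $[q]$ proportional to the product of the other edge functions at $v$. Let $\tilde f$ and $\bar f$ be the means of $f$ under $h$ and under the uniform distribution, respectively.

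By $(*)$, $X(v)$ has distribution $hf/\tilde f$. So $\kappa_e=B_e/f(X(v))$ has mean $B_e/\tilde f$. After the redraw, $\phi_e$ has mean $\bar f$, whatever $X(v)$ is. Hence $e$ passes with probability $B_e\bar f/\tilde f$.

Any two entries of $h$ have ratio at most $r$, so each lies between $\frac1{1+(q-1)r}$ and $\frac r{r+q-1}$. Consequently
$$
|\tilde f-\bar f|=(1-B_e)\Big|h(X(u))-\frac1q\Big|
\ \le\ \varepsilon\,\frac{(q-1)(r-1)}{q(r+q-1)}\ \le\ \varepsilon\theta .
$$
The last inequality rearranges to $(q-2)(q-1-r)\ge0$, which holds since $r<2$. Using $\tilde f\ge B_e$, the probability of passing is at least
$$
B_e-\varepsilon\theta\ \ge\ 1-\frac{\varepsilon\alpha}2\ >\ 1-\frac1{2\Delta}.
$$

**(b)** We follow [FVY], whose sampler is a dynamic version of one in [GJL]. Before each round, enlarge $R$ to $R^+$ by adding all neighbours of the occupied vertices of $R$.

This step preserves the conditional Gibbs property. Indeed, $R^+\supseteq R$ is determined by $R$ and $X|_R$, and $w_R(x)$ equals $w_{R^+}(x)$ times a function of $x|_{R^+}$. So the sampler is exact by Section 5.1.

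Almost surely, every added vertex is unoccupied, because $w_R$ vanishes otherwise. A vertex of $R$ with a neighbour outside $R^+$ is unoccupied by construction. Thus every edge leaving $R^+$ has an unoccupied inner endpoint, and $\kappa_e=1$ for every tested edge.

A tested edge therefore fails only if both endpoints are occupied after the redraw. Given $R^+$, each endpoint is then occupied with probability at most $\max_v\lambda_v/(1+\lambda_v)\le1/(\sqrt2\Delta)$. For an endpoint outside $R^+$, this bound follows from $(*)$. At least one endpoint is redrawn independently, so the edge fails with probability at most $1/(2\Delta^2)$.

The endpoints of a failed edge have at most $2(\Delta-1)$ other neighbours. That edge therefore causes at most $1+2\Delta(\Delta-1)\le2\Delta^2-\Delta$ tests in the next round. This gives (5). ∎
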